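\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\begin{document}

\title[Volume flux and smooth structures]{The volume flux group of a $4$-manifold depends on the smooth structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper shows that the volume flux group of a closed manifold is not a homeomorphism invariant. Let $X$ be a closed connected oriented $m$-manifold with a volume form $\Omega$. A loop of volume preserving diffeomorphisms, generated by vector fields $\xi_s$, has a flux
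\[ \int_0^1[\iota_{\xi_s}\Omega]\,ds\in H^{m-1}(X;\R). \]
The fluxes of all loops form the \emph{volume flux group} $\Gamma(X)$, which up to scale does not depend on $\Omega$. The basic example of a loop with nonzero flux is the rotation of the first factor of a product $S^1\times Y$.

We prove that a change of smooth structure can destroy the whole group.

\begin{thm}\label{thm:main}
Let $Y$ be a closed connected oriented $3$-manifold whose fundamental group has an element of order $4$. There are smooth $4$-manifolds $X_1,X_2,\dots$, of infinitely many diffeomorphism types, each homeomorphic and smoothly $s$-cobordant to $S^1\times Y$, such that
\[ \Gamma(X_n)=0\quad\text{for all } n\geq1,\qquad\text{while}\qquad \Gamma(S^1\times Y)\cong\Z. \]
\end{thm}

For instance, $Y$ may be a lens space $L(4k,q)$, the Poincar\'e homology sphere, or the connected sum of one of these with any closed oriented $3$-manifold. Dimension four is the lowest in which such an example can exist.

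The volume flux group was studied by K\c{e}dra, Kotschick and Morita \cite{KKM}. They showed that a manifold with $\Gamma\neq0$ shares many properties with one carrying a circle action with homologically essential orbits, and that in dimension three such actions account for all the flux. Su\'arez-Serrato \cite{SS} showed that a nonpositively curved manifold with $\Gamma\ne0$ has a finite cover with such an action. These results leave open whether the vanishing of $\Gamma$ is a topological property. The corresponding question for the minimal volume was answered negatively by Kotschick \cite{Ko}, but the minimal volume does not see our examples: it is zero for all of them. We know of no earlier example, in any dimension, in which the vanishing of $\Gamma$ depends on the smooth structure.

The obstruction comes from cyclic covers. A loop with nonzero flux forces the cyclic covers of large degree to repeat periodically up to diffeomorphism (section~\ref{sec:loops}). The cyclic covers of $X_n$ are all homeomorphic, but Miyazawa's real Seiberg--Witten degree \cite{Mi} grows exponentially along them (section~\ref{sec:degree}). All the analysis that we need is contained in \cite{Mi}.

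As an application we obtain a topological circle action on a smooth $4$-manifold, no nonzero multiple of which is homotopic to a loop of diffeomorphisms. We also give two manifolds without flux whose product has flux.

\section{Unwinding loops of diffeomorphisms}\label{sec:loops}

The \emph{trace} of a loop $\varphi_s$ in $\Diff(X)$ or $\Homeo(X)$, based at the identity, is the class of $s\mapsto\varphi_s(x_0)$ in $\pi_1(X,x_0)$. It is central \cite{Go}. If the loop preserves $\Omega$ and $\alpha$ is a closed $1$-form, then
\[ \int_0^1\!\!\int_X\alpha\wedge\iota_{\xi_s}\Omega\,ds=\int_X\Big(\int_0^1\alpha(\xi_s)\circ\varphi_s\,ds\Big)\Omega=\mathrm{vol}(X)\,\langle[\alpha],\mathrm{trace}\rangle. \]
By Moser's theorem every loop of diffeomorphisms is homotopic to one that preserves $\Omega$. Thus, up to scale and Poincar\'e duality, \emph{$\Gamma(X)$ is the image in $H_1(X;\R)$ of the group of traces of loops of diffeomorphisms} (cf.~\cite{KKM}).

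Given a surjection $\theta:\pi_1(X)\to\Z$, write $X^{(r)}$ for the associated $r$-fold cyclic cover. The next lemma is an application of the usual device of cutting off an isotopy.

\begin{lem}\label{lem:periodic}
Suppose that a closed connected manifold $X$ has a loop of diffeomorphisms whose trace is sent by $\theta$ to $k>0$. Then $X^{(r)}$ and $X^{(r+k)}$ are diffeomorphic for all sufficiently large $r$.
\end{lem}

\begin{proof}
We may assume that the loop is smooth in $s$. Let $\bar X$ be the infinite cyclic cover and $T$ the generator of its deck group. Choose a smooth proper function $u:\bar X\to\R$ with $u\circ T=u+1$. The loop lifts to an isotopy $\Phi_s$ with $\Phi_0=\mathrm{id}$ and $\Phi_1=T^k$, generated by $T$-invariant vector fields $\bar\xi_s$. Since $X$ is compact, $|u\circ\Phi_s-u|\leq C$ for some constant $C$.

Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The vector fields $\beta(u)\bar\xi_s$ are bounded in a complete metric, so they have a time-one map $F$. This diffeomorphism satisfies
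\[ F=\mathrm{id}\ \text{ on }\{u\leq0\},\qquad F=T^k\ \text{ on }\{u\geq C+1\}. \]
Take a regular value $a<0$ of $u$, and suppose that $a+r>C+1$. Then $F$ maps $u^{-1}[a,a+r]$ onto $u^{-1}[a,a+r+k]$, and $F\circ T^r=T^{r+k}\circ F$ near $u^{-1}(a)$. Hence $F$ descends to a diffeomorphism $X^{(r)}\to X^{(r+k)}$.
\end{proof}

\section{Summing along circles}\label{sec:sum}

Let $K$ be the $(-2,3,7)$ pretzel knot. Its double branched cover $\Sigma$ is the Brieskorn homology sphere $\Sigma(2,3,7)$. Let $\tau$ be the covering involution and let $P$ be the mapping torus of $\tau$. This is a homology $S^1\times S^3$, and its suspension flow is a circle action without fixed points. A fixed point of $\tau$ gives a loop $\mu$ in $P$, and
\[ \pi_1(P)=\pi_1(\Sigma)\rtimes\langle\mu\rangle,\qquad \mu^2\text{ is central}. \]
By Zeeman's theorem \cite{Ze}, the exterior of $\mu$ in $P$ is the exterior of the $2$-twist spin of $K$. We shall remove a different loop from $P$. This kind of change of meridian goes back to Plotnick and Suciu \cite{PS}, and the collapse of the group below is a case of Coxeter's \cite{Co}.

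\begin{lem}\label{lem:group}
There is an element $g\in\pi_1(P)$ which generates $H_1(P;\Z)$ and satisfies $\pi_1(P)/\langle\!\langle g^4\rangle\!\rangle\cong\Z/4$.
\end{lem}

\begin{proof}
Let $h$ be the class of a regular fiber of $\Sigma$. It generates the center of $\pi_1(\Sigma)$, so $\langle h,\mu^2\rangle$ is an abelian normal subgroup of $\pi_1(P)$. The group $\pi_1(P)/\langle\mu^2\rangle$ is the knot group of $K$ modulo the square of a meridian. Since $K$ is a Montesinos knot, dividing further by $h$ gives the reflection group
\[ \Delta=\langle \rho_1,\rho_2,\rho_3\mid \rho_i^2,\ (\rho_1\rho_2)^2,\ (\rho_2\rho_3)^3,\ (\rho_1\rho_3)^7\rangle; \]
see \cite[Chapter 12]{BZ}. Here $\mu$ maps to a reflection and $\pi_1(\Sigma)$ maps to the rotation subgroup $\Delta^+$. Any lift of $\rho_1\rho_2\rho_3$ therefore has odd image in $H_1(P;\Z)=\Z$. After multiplying by a power of $\mu^2$ we obtain a lift $g$ whose image is $1$.

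The group $\Delta^+$ is generated by $a=\rho_1\rho_2$ and $b=\rho_2\rho_3$. They satisfy $a^2=b^3=(ab)^7=1$, so $\Delta^+$ is perfect. The commutator subgroup of $\Z/2*\Z/3$ is generated by $v=ab^{-1}ab$ and $abab^{-1}=bv^{-1}b^{-1}$. Hence these two elements generate $\Delta^+$. Now
\[ (\rho_1\rho_2\rho_3)^2=a(ab)^{-1}b=v. \]
In $\Delta/\langle\!\langle(\rho_1\rho_2\rho_3)^4\rangle\!\rangle$ the image of $\Delta^+$ is therefore generated by two elements whose squares are trivial. This image is both solvable and perfect, so it is trivial.

It follows that in $\pi_1(P)/\langle\!\langle g^4\rangle\!\rangle$ the image of $\pi_1(\Sigma)$ lies in the image of $\langle h,\mu^2\rangle$, which is abelian. As $\pi_1(\Sigma)$ is perfect, its image is trivial. The quotient is therefore $H_1(P;\Z)/4$.
\end{proof}

Represent $g$ by an embedded loop. Put $N=S^1\times B^3$, and let $W$ be the complement in $P$ of an open tubular neighborhood of $g$. Given a framed loop $\delta$ in an oriented $4$-manifold $X$, define
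\[ X\#_\delta P=(X\setminus\mathrm{int}\,N)\cup W, \]
where $N$ is identified with a neighborhood of $\delta$, and $\partial W$ is identified with $\partial N$ compatibly with the orientations, so that $g$ is parallel to $\delta$. The framings will not matter before section~\ref{sec:collapse}.

The infinite cyclic cover of $W$ is the complement in $\Sigma\times\R$ of a line which runs from one end to the other. It is therefore acyclic. The identification $\partial W=\partial N$ extends to a degree one map
\[ c:W\to N, \]
because $H^1(W;\Z)\to H^1(\partial W;\Z)$ is an isomorphism and $B^3$ is contractible. The map $c$ is a homology equivalence over $\Z[\Z]$, and hence for every local coefficient system on $N$. The same statements hold for the exterior of $\mu$.

Now let $Y$ be as in Theorem~\ref{thm:main}. Prime oriented $3$-manifolds with infinite fundamental group have torsion-free fundamental group. So $Y$ has a connected summand whose fundamental group $G$ is finite and contains an element of order $4$. Let $Y_0\subset Y$ be this summand with an open ball removed, and let $\gamma\subset Y_0$ be a framed knot representing the element. Set $X_0=S^1\times Y$. For $n\geq1$, let $X_n$ be the result of summing $X_0$ with a copy of $P$ along each of the loops
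\[ \{e^{2\pi ij/n}\}\times\gamma,\qquad j=1,\dots,n, \]
using the same framing for every $j$. The maps $c$ extend by the identity to a map $c:X_n\to X_0$.

\begin{prop}\label{prop:homeo}
The map $c:X_n\to X_0$ is a homotopy equivalence, and $X_n$ is homeomorphic and smoothly $s$-cobordant to $X_0$.
\end{prop}

\begin{proof}
The $n$ sums take place in disjoint copies of $C=[0,1]\times Y_0$. It is enough to compare $C$ with $C'=C\#_\gamma P$ relative to the boundary.

Removing a loop from a $4$-manifold does not change its fundamental group. So $\pi_1(C')$ is the pushout of $G\leftarrow\Z\to\pi_1(P)$, where the generator goes to $\gamma$ and to $g$. Since $\gamma^4=1$, Lemma~\ref{lem:group} shows that this pushout is $G$. By the Mayer--Vietoris sequence, $c:C'\to C$ is also an isomorphism on homology with $\Z[G]$ coefficients. Hence it is a homotopy equivalence. Its torsion comes from $\mathrm{Wh}(\Z)=0$, so it is simple.

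We next construct a normal bordism. Fix a stable framing of $C$ and restrict it to $N$. It extends over $P=W\cup(-N)$: the first obstruction lies in $H^2(W,\partial W;\Z/2)=0$, and the remaining one is detected by $p_1(P)=3\sigma(P)=0$. We obtain a class in
\[ \Omega_4^{\mathrm{fr}}(S^1)=\pi_4^s\oplus\pi_3^s=\pi_3^s, \]
given by a framed cross-section of $P\to S^1$. We may change the framing by an element of $\pi_3(SO)$ in the normal directions of a loop in $W$ which generates $H_1$. This changes the class by the image of that element under the $J$-homomorphism, which is onto $\pi_3^s$. So we can arrange that the class is zero. A framed null-bordism $V$ over $S^1$ then gives a degree one normal map
\[ V\to N\times[0,1] \]
which is a bordism, relative to the boundary, from $c$ to the identity. The components of this map in $B^3\times[0,1]$ extend from $\partial V$ by contractibility.

Extend this normal map by the identity to a normal map with target $C\times[0,1]$. Its surgery obstruction lies in $L_5^s(\Z[G])$. Surgery obstructions are defined whenever the map on the boundary is a simple homology equivalence over the coefficient ring. They are natural in the ring and additive under gluing \cite{Ra,Wa}. Thus our obstruction is induced from that of $V$ over $\Z[\Z]$, by way of $\Z\to\Z/4\subset G$. Since $L_5^s(\Z[\Z/4])=0$ (see \cite{HT}), it vanishes. Surgery produces a smooth $s$-cobordism from $C'$ to $C$ relative to the boundary. As $G$ is finite, this $s$-cobordism is topologically a product \cite{FQ}.
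\end{proof}

Let $\theta:\pi_1(X_n)=\Z\times\pi_1(Y)\to\Z$ be the projection. It is trivial on each copy of $W$, so the associated cyclic covers are
\begin{equation}\label{eq:covers}
X_n^{(r)}=X_{nr}.
\end{equation}

\section{Understanding the real degree}\label{sec:degree}

In this section we show that the sum with $P$ triples a Seiberg--Witten invariant. We then apply this to the covers in (\ref{eq:covers}).

\subsection{Real $\mathrm{spin}^c$ structures}

Let $X$ be a compact connected oriented $4$-manifold and let $\ell\in H^1(X;\Z/2)$ be nonzero. Write $\tilde X$ for the associated double cover, $\iota$ for its involution, and $\Z_\ell$, $\R_\ell$ for the associated local systems. The space $H^*(X;\R_\ell)$ is the anti-invariant part of $H^*(\tilde X;\R)$. We call $(X,\ell)$ \emph{acyclic} if this space is zero.

A \emph{real \spinc\ structure} on $(X,\ell)$ is a \spinc\ structure on $\tilde X$ together with an antilinear involution of its spinor bundle which covers $\iota$ and is compatible with Clifford multiplication. These are the $\mathrm{Spin}^{c_-}$ structures of Nakamura \cite{Na1,Na2}, and we use two facts from there.
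\begin{enumerate}
\item[(a)] A real \spinc\ structure exists if $w_2(X)=\ell^2$. (In Nakamura's criterion, take the $O(2)$-bundle $\R\oplus\R_\ell$.)
\item[(b)] When they exist, their isomorphism classes form a principal homogeneous space over $H^2(X;\Z_\ell)$.
\end{enumerate}
The same holds for $3$-manifolds. In particular, each of $P$, $N$, $\partial N$ and the exteriors of $g$ and $\mu$ in $P$ has a unique real \spinc\ structure for its unique nonzero class $\ell$. All of these pairs are acyclic.

Suppose that $X$ is closed, $(X,\ell)$ is acyclic, and $\fs$ is a real \spinc\ structure. Then $c_1(\fs)$ is torsion, since it is anti-invariant. The signature of $\tilde X$ equals both $2\sigma(X)$ and $\sigma(X)$, so it is zero. Hence the real Dirac operator has index zero. A finite dimensional approximation of the real Seiberg--Witten equations is therefore a map between spheres of equal dimension \cite[Section 2]{Mi}. The absolute value of its degree,
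\[ d(X,\ell,\fs), \]
is an invariant of oriented diffeomorphism.

The map commutes with the change of sign of the spinor, and on the fixed sphere of this involution it is induced by a linear isomorphism. Consequently
\begin{equation}\label{eq:odd}
d(X,\ell,\fs)\ \text{ is odd.}
\end{equation}
If $X$ has a metric of positive scalar curvature, then the reducible solution is the only solution and is nondegenerate, so $d=1$.

\subsection{Gluing along $S^1\times S^2$}

We need the following result, in which the involution is allowed to have a fixed surface.

\begin{thm}[Miyazawa {\cite[Theorem 2.12]{Mi}}]\label{thm:glue}
Let $M=M_0\cup_B M_1$ be a closed oriented $4$-manifold with an orientation preserving involution which preserves the connected pieces $M_0$ and $M_1$, and with a real \spinc\ structure. Suppose that $B$ is connected and that the anti-invariant part of $H^1(\,\cdot\,;\R)$ vanishes for $M$, $M_0$, $M_1$ and $B$. Then the real Bauer--Furuta invariant $\Psi(M)$ is the smash product of the relative invariants $\Psi(M_0)$ and $\Psi(M_1)$, followed by the duality pairing of the real Floer homotopy types of $B$ and $-B$.
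\end{thm}

We apply this only when $B=S^1\times S^2$ and the involution is the half turn of $S^1$. The product metric has positive scalar curvature and there are no anti-invariant harmonic $1$-forms. Thus the only finite energy trajectory is the constant one at the nondegenerate reducible, and the real Floer homotopy type of $B$ is a sphere. Forgetting the group action, we may regard each $\Psi(M_i)$ as an element of a stable homotopy group of spheres, defined up to sign, and
\begin{equation}\label{eq:product}
\Psi(M)=\pm\Psi(M_0)\Psi(M_1).
\end{equation}
The negative stable stems vanish. So if $\Psi(M)$ is a nonzero integer, both factors are integers.

\begin{lem}\label{lem:exterior}
Let $(X,\ell)$ be closed and acyclic, with a real \spinc\ structure $\fs$. Let $X^\circ$ be the exterior of a loop on which $\ell$ is nonzero. Then $\Psi(\tilde X^\circ)=\pm d(X,\ell,\fs)$.
\end{lem}

\begin{proof}
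Since $N$ and $\partial N$ are acyclic, so is $X^\circ$, and Theorem~\ref{thm:glue} applies. The manifold $S^1\times S^3=N\cup N$ has positive scalar curvature, so (\ref{eq:product}) gives $\Psi(\tilde N)=\pm1$. Now apply (\ref{eq:product}) to $X=X^\circ\cup N$.
\end{proof}

\subsection{The degree of $P$}

Miyazawa defines the degree of a $2$-knot to be $|\Psi|$ of its double branched cover. The unknot has degree $1$. He proves that the $k$-twist $\alpha$-roll spin of the pretzel knot $K$ has degree $3$ whenever $k+2\alpha\equiv2\pmod 4$; see \cite[Section 4]{Mi}. We use the case $k=2$, $\alpha=0$.

\begin{prop}\label{prop:triple}
Let $(X,\ell)$ be closed and acyclic, with a real \spinc\ structure $\fs$, and let $\delta$ be a loop on which $\ell$ is nonzero. Then $X'=X\#_\delta P$ is acyclic for $\ell'=c^*\ell$, and it has a real \spinc\ structure $\fs'$ with
\[ d(X',\ell',\fs')=3\,d(X,\ell,\fs). \]
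\end{prop}

\begin{proof}
Let $E=D^2\times S^2$, with the involution which rotates $D^2$. It has a unique real \spinc\ structure, because $H^1(E;\Z)=0$ and the involution acts trivially on $H^2(E;\Z)$ (see \cite[Theorem 2.2]{Mi}). The double branched cover of the unknot is $\tilde N\cup E$, so $\Psi(E)=\pm1$. The double branched cover of the $2$-twist spin of $K$ is the union of $E$ and the double cover of the exterior of $\mu$ in $P$. Equation (\ref{eq:product}) and Lemma~\ref{lem:exterior} show that $P$ has degree $3$. Applying Lemma~\ref{lem:exterior} to the loop $g$ instead of $\mu$ gives $\Psi(\tilde W)=\pm3$.

The pair $(X',\ell')$ is acyclic by the Mayer--Vietoris sequence. Since $\partial N$ has only one real \spinc\ structure, the restriction of $\fs$ to $X^\circ$ can be glued to the structure on $W$. The formula follows from (\ref{eq:product}) and Lemma~\ref{lem:exterior}.
\end{proof}

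\subsection{Growth in finite covers}

Let $X$ be a closed connected orientable $4$-manifold and $D$ a positive integer. Define $d_D(X)$ to be the largest value of $d(\hat X,\ell,\fs)$, where $\hat X$ is a connected $D$-fold cover of $X$ with either orientation, $(\hat X,\ell)$ is acyclic, and $\fs$ is a real \spinc\ structure. Set $d_D(X)=0$ if there is no such triple. There are finitely many covers and finitely many classes $\ell$. By (b) there are finitely many $\fs$ for each acyclic pair. Thus $d_D(X)$ is a finite diffeomorphism invariant.

\begin{lem}\label{lem:growth}
For $D=|G|/4$ we have $d_D(X_n)\geq3^n$ for all $n$.
\end{lem}

\begin{proof}
The group $G$ is a free factor of $\pi_1(Y)$, so there is a retraction $\pi_1(Y)\to G$. Let $\hat Y$ be the $D$-fold cover corresponding to the preimage of $\langle\gamma\rangle$. The knot $\gamma$ has a closed lift $\hat\gamma$, and the retraction restricts to a homomorphism $\psi:\pi_1(\hat Y)\to\Z/4$ with $\psi(\hat\gamma)=1$.

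On $\hat X_0=S^1\times\hat Y$ let $\ell$ be the reduction of $\theta+\psi$ modulo $2$. The pair $(\hat X_0,\ell)$ is acyclic by the K\"unneth formula, because $\ell$ is nonzero on the $S^1$ factor. Also $w_2(\hat X_0)=0$, and $\ell^2=Sq^1\ell=0$ because $\ell$ lifts to $\Z/4$. Finally, $\ell$ is nonzero on each of the loops $\delta_j=\{e^{2\pi ij/n}\}\times\hat\gamma$.

Pull this cover back by $c$ to a connected $D$-fold cover $\hat X_n$ of $X_n$. It is obtained from $\hat X_0$ by replacing each component of the preimage of each copy of $N$ with the corresponding cyclic cover of $W$. Let $R$ be the manifold obtained by making all of these replacements except those along $\delta_1,\dots,\delta_n$. The natural map $R\to\hat X_0$ induces an isomorphism on cohomology for every local system on $\hat X_0$. Pull $\ell$ back to $R$. Then $(R,\ell)$ is acyclic, $\ell^2=0$, and $w_2(R)=0$ by Wu's formula. By (a), $R$ has a real \spinc\ structure, and its degree is at least $1$ by (\ref{eq:odd}).

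The manifold $\hat X_n$ is the sum of $R$ with $n$ copies of $P$ along $\delta_1,\dots,\delta_n$. The lemma follows from Proposition~\ref{prop:triple}.
\end{proof}

\subsection{The flux group of $X_n$}

By Lemma~\ref{lem:growth}, any infinite subsequence of the $X_n$ contains infinitely many diffeomorphism types.

The group $\pi_1(Y)$ is either finite or a nontrivial free product, so its center is finite. A central element of $\Z\times\pi_1(Y)$ is therefore nonzero in real homology exactly when $\theta$ is nonzero on it. Together with the rotation of $S^1$, this shows that $\Gamma(X_0)\cong\Z$.

Suppose that $\Gamma(X_n)\neq0$ for some $n\geq1$. Then $X_n$ has a loop of diffeomorphisms whose trace is sent by $\theta$ to some $k>0$. By Lemma~\ref{lem:periodic} and (\ref{eq:covers}), for large $r$ the manifolds
\[ X_{nr},\quad X_{n(r+k)},\quad X_{n(r+2k)},\quad\dots \]
are all diffeomorphic, which is impossible. Hence $\Gamma(X_n)=0$. With Proposition~\ref{prop:homeo}, this proves Theorem~\ref{thm:main}.

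\section{Applications and examples}

Throughout this section $n\geq1$.

\subsection{Two applications}

Baraglia and Konno \cite{BK} showed that $\pi_1\Diff\to\pi_1\Homeo$ is not onto for the $K3$ surface. For $X_n$ the failure is visible in the motion of a single point, and it persists rationally.

\begin{cor}
The manifold $X_n$ has a free topological circle action, no nonzero multiple of whose class in $\pi_1\Homeo(X_n)$ comes from $\pi_1\Diff(X_n)$.
\end{cor}

\begin{proof}
Transport the rotation of $S^1\times Y$ by a homeomorphism. Its trace is nonzero in $H_1(X_n;\R)$, while the trace of every loop of diffeomorphisms is zero there.
\end{proof}

\begin{cor}
If $\pi_1(Y)$ is finite, then $X_n$ fibers over the circle topologically but not smoothly.
\end{cor}

\begin{proof}
Suppose that $X_n$ fibers smoothly. We may assume that the fiber is connected. Its fundamental group is the kernel of a surjection $\Z\times\pi_1(Y)\to\Z$, so it is finite, and the fiber is a spherical space form by Perelman's theorem. The monodromy is isotopic to an isometry \cite{Mc}. Every component of a compact Lie group contains an element of finite order, so we may take the monodromy to be periodic. The suspension flow is then a smooth circle action with nonzero flux, contrary to Theorem~\ref{thm:main}.
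\end{proof}

\subsection{Example 1}\label{sec:collapse}

For a suitable choice of framings, every $X_n$ has zero minimal volume.

Choose the loop $g$ to lie in the free part of the circle action on $P$ and to embed in the orbit space. It then has an invariant neighborhood $U_2\cong T^2\times D^2$, in which one factor of $T^2$ is the orbit and the other is parallel to $g$. In $X_0$, let $U_1\cong T^2\times D^2$ be the product of $S^1$ with a tubular neighborhood of $\gamma$. Write $U_i=S^1\times V_i$, where $V_i$ is a solid torus and the factor $S^1$ is parallel to $\gamma$ or to $g$. Use these product structures to form the sums. Then $X_n$ is the union of
\[ X_0\setminus\mathrm{int}\,U_1,\qquad S^1\times(V_1\,\#\,nV_2),\qquad\text{and $n$ copies of }P\setminus\mathrm{int}\,U_2. \]
Each piece has a locally free circle action. The pieces meet along $3$-tori, near which the two actions commute and generate a free action of $T^2$. This is a polarized $T$-structure, so the minimal volume is zero by the theorem of Cheeger and Gromov \cite{CG}.

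\subsection{Example 2}

Let $M$ be a closed connected oriented manifold of positive dimension. Multiply the $s$-cobordism of Proposition~\ref{prop:homeo} by $M$. The result has dimension at least six, so it is a product, and $X_n\times M$ is diffeomorphic to $S^1\times Y\times M$. In particular
\[ \Gamma(X_n)=0,\qquad\Gamma(S^2)=0,\qquad\Gamma(X_n\times S^2)\neq0. \]

\subsection{Remarks}

The examples show that the vanishing of the volume flux group is a smooth property even among manifolds of zero minimal volume, and that it is not inherited by products. They do not bear on the suggestion of \cite{KKM} that nonzero flux forces zero minimal volume.

The element of order $4$ is used twice. The relation $\gamma^4=1$ kills $\pi_1(\Sigma)$, and the homomorphism to $\Z/4$ provides a real \spinc\ structure for a class $\ell$ which is nonzero on $\gamma$. Our argument does not answer either of the following questions.

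\begin{quest}
Does $S^1\times S^3$ or $S^1\times\R P^3$ have a smooth structure with trivial volume flux group?
\end{quest}

\begin{quest}
Is the vanishing of the volume flux group a homeomorphism invariant of closed aspherical $4$-manifolds?
\end{quest}

\end{document}
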